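\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ii{\mathrm{i}}
\def\fe{\mathfrak{e}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\wh{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\pole}[1]{(\!(#1)\!)}
\newcommand{\conv}[1]{(\!\{#1\}\!)}

\title{O-minimality of solutions of linear difference equations}
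\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a polynomially bounded o-minimal structure in which every linear difference system, meromorphic at infinity, has a fundamental solution that is definable up to its elementary exponential factor. The positive axis may be a Stokes direction, and the level $1^+$ may occur. This extends the theorem of van den Dries--Speissegger on the Gamma function. It also gives interpolations of all non-oscillating P-recursive sequences in a single o-minimal structure.
\end{abstract}
\maketitle

\section{Introduction}
We show that linear difference equations can be solved inside one o-minimal structure.

The result extends the theorem of van den Dries and Speissegger \cite{DS} on the Gamma function from the equation $y(x+1)=xy(x)$ to all linear systems with coefficients meromorphic at infinity.

We recall the equations in \S\ref{I1} and the known results in \S\ref{I2}. The main theorem is stated in \S\ref{I3}.

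\subsection{Linear difference equations}\label{I1}
Let $\C\conv{x^{-1}}$ denote the field of germs of meromorphic functions at infinity. Every system
\begin{equation}\label{sys}
Y(x+1)=A(x)Y(x),\qquad A\in\GL_r(\C\conv{x^{-1}}),
\end{equation}
has a \emph{formal solution}
\begin{equation}\label{formal}
\wh Y=\wh F(x)\,x^Ge^{Q(x)},\qquad \wh F\in\GL_r(\C\pole{x^{-1/p}})
\end{equation}
(see \cite{vdPS}). Here $p$ is a positive integer, $G$ is a constant matrix commuting with $Q$, and $Q$ is diagonal with entries
\[
q_j=\lambda_jx\log x+\sum_{k=1}^pc_{jk}x^{k/p},\qquad \lambda_j\in p^{-1}\Z,\quad c_{jk}\in\C .
\]
The factor $x^Ge^Q$ is elementary, and its oscillation is explicit. The series $\wh F$ usually diverges, and it is in general the expansion of many actual solutions.

\subsection{O-minimal structures}\label{I2}
An expansion of the real field is o-minimal if its definable subsets of $\R$ are finite unions of points and intervals. The Gamma function on $(0,\infty)$ is not definable in $\R_{\rm an,exp}$ \cite{DMM}. Van den Dries and Speissegger \cite{DS} constructed an o-minimal structure $\R_{\mathcal G}$ containing the sums of the real series that are multisummable in the positive direction, and deduced that $\Gamma$ is definable in $(\R_{\mathcal G},\exp)$. For later developments see \cite{RSeS,PS}.

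It is natural to ask whether the same holds for every system \eqref{sys}, in some o-minimal structure. To our knowledge this has remained open. The multisummability theorem of Braaksma and Faber \cite{BF}, combined with \cite{DS}, leaves two obstacles.

First, the positive axis can be a singular (Stokes) direction. For instance, the Borel transform of the formal solution of $y(x+1)-\frac12y(x)=1/x$ has a pole at $\log2$. For differential equations, Rolin, Sanz and Sch\"afke \cite{RSS} treated such directions under conditions on the eigenvalues and Stokes coefficients. They obtain one structure for each solution, and two such structures can be incompatible.

Second, when two of the $\lambda_j$ differ, the system has \'Ecalle's level $1^+$, and $\wh F$ need not be multisummable. Summation at this level was developed by Braaksma, Faber and Immink \cite{BFI} and by Immink \cite{I11}, under certain conditions on the equation.

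\subsection{The main theorem}\label{I3}
A complex-valued function is called definable if its real and imaginary parts are.

\begin{theorem}[Theorem \ref{main}]
There is a model complete, polynomially bounded, o-minimal expansion $\R_\Delta$ of $\R_{\rm an}$ with the following property. For every system \eqref{sys} and every formal solution \eqref{formal}, there is a definable analytic map $F\colon(a,\infty)\to\GL_r(\C)$ such that $F\sim\wh F$ and $Fx^Ge^Q$ solves \eqref{sys}.
\end{theorem}

By \cite[Theorem B]{DS}, the structure $\R_{\Delta,\exp}=(\R_\Delta,\exp)$ is o-minimal too. Recall that a sequence is P-recursive if it satisfies a non-trivial linear recurrence with polynomial coefficients. Corollary \ref{seq} determines which of these sequences are eventually restrictions of functions definable in $\R_{\Delta,\exp}$: they are exactly those with no oscillating component. For example, let $(a_n)$ and $(b_n)$ be two such real sequences, with $b_n\in\N$ and $b_n\to\infty$. Then every real polynomial in $n,a_n,a_{n^2},a_{b_n},e^{b_n}$ is eventually positive, eventually negative or eventually zero.

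The proof requires more than summability. Every identity between the formal series must hold for the chosen functions, including identities that involve composition, implicit functions and several systems at once.

We take for $F$ the median, in the sense of \'Ecalle \cite{E}, of two lateral sums. As in \cite{BFI}, these are built from increasingly precise cochains. We start from the local solutions of \cite{I91,vdPS}, in the form given by Shamoto \cite{Sh}. The identities hold for the lateral sums by a variant of the relative Watson lemma \cite{MR}. The main step is to show that they are preserved by all complex powers of the Stokes matrix, in analogy with Ramis's theorem that Stokes matrices lie in the differential Galois group. Finally, as in \cite{RSS}, we restrict to curves and apply the criterion of \cite{RSW}. Nonlinear equations are not treated here.

\subsection{Outline of the paper}
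In \S\ref{S2} we introduce cochains and prove a uniqueness theorem for them. In \S\ref{S3} we state two technical theorems and deduce the main theorem. Their proofs occupy \S\ref{S4}.

\subsection{Notation}
We write $\ii=\sqrt{-1}$, $u=e^{2\pi\ii x}$ and $\N=\{0,1,\dots\}$. The variable $x$ lies on the Riemann surface of the logarithm, and $|x|$ is always large. A function is \emph{flat} if it is $O(|x|^{-N})$ for all $N$. We put $f^*(x)=\overline{f(\bar x)}$. The Taylor series of a smooth germ $f$ is $\wh f$. Constants $c,C>0$ in estimates may change from line to line.

\section{Cochains on nested domains}\label{S2}
\subsection{Definitions}
\subsubsection{Levels}
A \emph{level} is a symbol $k$ or $k^+$ with $k\in\Q_{>0}$. Its weight is $w_k(s)=s^k$ or $w_{k^+}(s)=s^k\log s$, and levels are ordered by the growth of their weights. For a positive integer $d$ we put $d\cdot k^+=(dk)^+$. We add a smallest symbol $0$ and a largest symbol $\infty$. A function is \emph{$\kappa$-small} if it is $O(e^{-cw_\kappa(|x|)})$ for some $c>0$. It is $\infty$-small if it is zero.

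\subsubsection{Domains}
Put $\varphi=k\arg x$ and $L=k\log|x|$. For $0<\eta<\delta$ we define
\begin{align*}
\Omega_k(\eta,\delta)&=\Big\{-\frac\pi2+\frac\eta L\le\varphi\le\frac\pi2+\delta\Big\},\\
\Omega_{k^+}(\eta,\delta)&=\Big\{-\frac\pi2+\frac{\pi/2+\eta}L\le\varphi\le\frac\pi2-\frac{\pi/2-\delta}L\Big\}.
\end{align*}
A statement holds \emph{on $\Omega_\kappa$} if there is $\delta>0$ such that it holds on $\Omega_\kappa(\eta,\delta)$ for each $\eta\in(0,\delta)$, with constants depending on $\eta$. For $\kappa\in\{k,k^+\}$ we put $I_\kappa=(-\frac\pi{2k},\frac\pi{2k})$. Finally, $\Omega_0$ is the whole surface and $I_0=\R$.

\begin{lemma}\label{map}
Let $X(x)=cx^d(1+O(x^{-1}))$ with $c>0$ and $d\in\Z_{>0}$, and let $d\kappa\le\mu$. For each $\delta>0$ there is $\delta_1>0$ such that, for $0<\eta<\delta_1$ and large $x\in\Omega_\mu(\eta,\delta_1)$, the unit disc about $X(x)$ lies in $\Omega_\kappa(\eta/2,\delta)$.
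\end{lemma}
\begin{proof}
For small $\delta_1\le\delta/2$ we have $\Omega_\mu(\eta,\delta_1)\subset\Omega_{d\kappa}(\eta,\delta_1)$, and $x^d$ maps the latter onto $\Omega_\kappa(\eta,\delta_1)$. Passing from $x^d$ to $X(x)+O(1)$ changes $\varphi$ by $O(|x|^{-1})$ and $1/L$ by $O(L^{-2})$.
\end{proof}

In particular, by Cauchy's estimates, asymptotic expansions on $\Omega_\kappa$ can be differentiated.

\subsubsection{Cochains}
\begin{definition}
A \emph{cochain} on $\Omega_\kappa$ consists of the following data.
\begin{enumerate}
\item A set of non-zero \emph{cuts} in $I_\kappa$, finite in each bounded interval. They divide $\overline{I_\kappa}$ into closed arcs.
\item For each arc $J$, a bounded holomorphic function on the part of $\Omega_\kappa$ where $\arg x$ lies in some neighborhood of $J$.
\end{enumerate}
These functions are the \emph{members}. The \emph{central member} is the one with $0\in J$. The \emph{jump} at a cut is the difference of the two adjacent members on a small sector around it.
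\end{definition}

\subsection{Uniqueness}
The next statement combines the Ramis--Sibuya estimate with a relative Watson lemma that allows the levels $k^+$.

\begin{proposition}\label{watson}
Let $\Lambda$ be a finite set of levels whose least element is rational. For $\kappa\in\Lambda\cup\{0\}$, let $\kappa'$ be its successor in $\Lambda\cup\{\infty\}$. Let $f$ be a function on the positive axis. Assume that for each such $\kappa$ there is a cochain on $\Omega_\kappa$ with $\kappa'$-small jumps, whose central member differs from $f$ by a $\kappa'$-small function. Assume also that the cochain on $\Omega_0$ is $2\pi$-periodic in $\arg x$ and has flat members. Then $f=0$ near infinity.
\end{proposition}
\begin{proof}
Patch the members of the cochain on $\Omega_\kappa$ by a partition of unity in $\arg x$. This gives a bounded smooth function $\phi$, equal to the central member on the positive axis, with $\bar\partial\phi$ $\kappa'$-small. We show by induction on $\kappa$ that $\phi$, and hence $f$, is $\kappa'$-small on the positive axis. We use that the Cauchy transform of a function bounded by $M(1+|\zeta|)^{-3}$ is bounded by $CM$.

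Let $\kappa=0$ and $\kappa'=k$. Then $\phi$ is a flat function on $\{|x|\ge R\}\subset\C$. Subtract from $x^N\phi$ the Cauchy transform of $x^N\bar\partial\phi$ and apply the maximum principle. For $N\ge1$ we obtain
\[
|x^N\phi|\le CR^N+C\sup_{s>0}s^{N+3}e^{-cs^k}\le C^NN^{N/k}.
\]
Taking $N$ to be the integer part of a small multiple of $|x|^k$ shows that $\phi$ is $k$-small.

Now let $\kappa\in\{k,k^+\}$. By induction $\phi$ is $\kappa$-small on the positive axis. Take $\eta<\vartheta<\delta$ and a small $\epsilon>0$. With $X=x^k$, put
\begin{align*}
\zeta&=(e^{-\ii\vartheta}X)^{1-\epsilon},&\rho(s)&=s^{k(1-\epsilon)}&&\text{if }\kappa=k,\\
\zeta&=X(\log X-\ii\vartheta)^{1-\epsilon},&\rho(s)&=s^k(\log s)^{1-\epsilon}&&\text{if }\kappa=k^+.
\end{align*}
Both maps can be inverted on a half-plane $\re\zeta\ge R$. In the second case
\[
\arg X=\arg\zeta-(1-\epsilon)(\arg\zeta-\vartheta)/L+O(L^{-2}).
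\]
In both cases the inverse therefore takes values in $\Omega_\kappa(\eta,\delta)$. Moreover $|\zeta|\asymp\rho(|x|)=o(w_\kappa(|x|))$, and the positive axis becomes a curve on which $\arg\zeta$ has a limit in $(-\pi/2,\pi/2)$.

For $D>0$ let $M_D<\infty$ be the supremum of $(1+|\zeta|)^3|e^{D\zeta}\partial\phi/\partial\bar\zeta|$ on the half-plane. Subtract from $e^{D\zeta}\phi$ the Cauchy transform of $e^{D\zeta}\partial\phi/\partial\bar\zeta$. The result is holomorphic, of exponential type, and bounded on the boundary and on the curve. By the Phragm\'en--Lindel\"of principle on either side of the curve, it is bounded. Hence it is bounded by its supremum on the boundary, and
\begin{equation}\label{PL}
|\phi|\le Ce^{-D\re\zeta}(e^{DR}+M_D)
\end{equation}
with $C$ independent of $D$. If $\kappa'=\infty$, then $M_D=0$ and $\phi=0$.

Otherwise $\psi=w_{\kappa'}/\rho$ is eventually increasing. Fix a large real $x_0$ and take $D=\alpha\psi(x_0/b)$, with constants $\alpha$ small and $b$ large. Where $|x|\ge x_0/b$ we have $D|\zeta|\le C\alpha w_{\kappa'}(|x|)$, so these points contribute $O(1)$ to $M_D$. At the other points $|\zeta|\le\frac12\re\zeta(x_0)$. Thus \eqref{PL} gives $|\phi(x_0)|\le C\exp(-\frac12D\re\zeta(x_0))$. Since $D\re\zeta(x_0)\asymp w_{\kappa'}(x_0)$, this completes the induction.
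\end{proof}

We also need an elementary fact about oscillating sums.

\begin{lemma}\label{osc}
Let $\omega_1,\dots,\omega_s$ be distinct real linear combinations of $\log x$ and positive powers of $x$. If $\sum c_je^{\ii\omega_j(x)}\to0$ as $x\to+\infty$, then all the constants $c_j$ vanish. The same holds along the integers if the exponents of the powers are at most $1$ and the $\omega_j$ are distinct modulo $2\pi\Z x$.
\end{lemma}
\begin{proof}
It suffices to show that $e^{\ii\omega}$ has logarithmic mean zero for $\omega=\omega_j-\omega_l$, $j\ne l$. The integral $\int_1^Xe^{\ii\omega}dx/x$ is bounded. This is clear if $\omega$ is a multiple of $\log x$, and follows by integration by parts otherwise.

For the integers, let $b$ be the coefficient of $x$ in $\omega$. If $b\in2\pi\Z$, we may assume $b=0$. Then $e^{\ii\omega}/x$ has an integrable derivative, so the sum differs from the integral by $O(1)$. If $b\notin2\pi\Z$, use $e^{\ii\omega(n+1)}=(e^{\ii b}+o(1))e^{\ii\omega(n)}$ and the asymptotic shift invariance of logarithmic means.
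\end{proof}

\section{O-minimality}\label{S3}
\subsection{Review of the analytic theory}
Fix a formal solution \eqref{formal} and put $Y_0=x^Ge^Q$. After adding an integer scalar to $G$, we may and do assume that $\wh F$ has entries in $\C\jump{x^{-1/p}}$.

\subsubsection{Lifts}
A \emph{lift} on a region is a holomorphic matrix $F\sim\wh F$ such that $FY_0$ solves \eqref{sys}. A lift on a small sector is \emph{tempered} if $F$ and $F^{-1}$ extend holomorphically to each half-plane $\{\pm\im x\gg0\}$ met by the sector, and are $O(e^{C|\im x|})$ on its vertical strips.

The following result rests on the quadrant theorem \cite{I91}, \cite[Chapter 11]{vdPS}. With the growth condition, it is \cite[Theorem 3.12]{Sh}.

\begin{theorem}\label{local}
For each $\theta\in\R$ there is a tempered lift on an open sector containing the direction $\arg x=\theta$.\qed
\end{theorem}

The statement does not depend on the choice of $\wh Y$, since two choices of $\wh F$ differ by a right factor whose entries are Laurent polynomials in a root of $x$.

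\subsubsection{Transition matrices}\label{trans}
Following \cite{Sh}, we use the rings of periodic functions
\[
\mathscr A_\theta=\begin{cases}\C\conv{u}&(\sin\theta>0),\\ \C\conv{u^{-1}}&(\sin\theta<0),\\ \C[u,u^{-1}]&(\sin\theta=0).\end{cases}
\]
A matrix over $\mathscr A_\theta$ is a series in the \emph{monomials} $u^nE_{jl}$, where the $E_{jl}$ are the matrix units. Conjugation by $e^Q$ multiplies such a monomial by $e^{\fe}$, where $\fe=q_j-q_l+2\pi\ii nx$ is its \emph{exponent}.

If the leading term of $\fe$ is $\alpha x^k$, the monomial has level $k$, and it \emph{decays at $\theta$} if $\re(\alpha e^{\ii k\theta})<0$. If the leading term is $\lambda x\log x$, it has level $1^+$, and it decays at $\theta$ if $\lambda\cos\theta<0$. Decay at $\theta$ is equivalent to flatness of $e^{\fe}$ on a sector around $\theta$. All levels of monomials belong to
\[
\Lambda_p=\{1/p,2/p,\dots,1,1^+\}.
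\]

Let $\fn_\theta$ be the set of matrices over $\mathscr A_\theta$ all of whose monomials decay at $\theta$. Restricting the levels of the monomials defines $\fn_\theta^\kappa$, $\fn_\theta^{\ge\kappa}$ and $\fn_\theta^{>\kappa}$. The leading terms of two decaying exponents cannot cancel. So a non-zero product of decaying monomials decays, and its level is the largest of their levels. Hence $\fn_\theta$ is an algebra, $\fn_\theta^{\ge\kappa}$ and $\fn_\theta^{>\kappa}$ are ideals, and $\fn_\theta^\kappa$ is a subalgebra. The algebra $\fn_0$ is nilpotent, because decay at $0$ implies $\re(q_j-q_l)\to-\infty$ on the positive axis.

An entry that is an infinite series is dominated by its first monomial as $|\im x|\to\infty$. Therefore $Y_0\fn_\theta^{\ge\kappa}Y_0^{-1}$ consists of matrices that are $\kappa$-small near $\theta$.

\begin{lemma}\label{T}
If $F$ and $F'$ are tempered lifts near $\theta$, the transition matrix $T=(FY_0)^{-1}F'Y_0$ lies in $1+\fn_\theta$.
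\end{lemma}
\begin{proof}
The matrix $T$ is periodic, and entire if $\sin\theta=0$. It has exponential growth on vertical strips, so its entries lie in $\mathscr A_\theta$. The matrix $Y_0(T-1)Y_0^{-1}$ is flat near $\theta$. Compute the Fourier coefficients of $T-1$ on $[x,x+1]$, where $|e^{\fe}|$ varies by at most a power of $|x|$. This shows that $e^{\fe}$ is flat near $\theta$ for each monomial occurring in $T-1$.
\end{proof}

\subsection{Two technical theorems}\label{technical}
The theorems of this subsection are proved in \S\ref{S4}.

\subsubsection{Lateral sums}
\begin{theorem}[Lateral sum]\label{lateral}
There is a lift $F_+$ on $\Omega_{1^+}$, tempered near the direction $0$, with the following property. Let $\kappa\in\Lambda_p\cup\{0\}$ have successor $\kappa'$ in $\Lambda_p\cup\{\infty\}$. Then there is a cochain of lifts on $\Omega_\kappa$ with $\kappa'$-small jumps, whose central member differs from $F_+$ by a $\kappa'$-small matrix on a sector around the positive axis. For $\kappa=0$ the cochain is $2\pi p$-periodic in $\arg x$.
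\end{theorem}

Proposition \ref{watson}, in the variable $x^{1/p}$, shows that $F_+$ is unique.

\subsubsection{The median}
The conjugate $\wh Y^*$ is a formal solution for $A^*$. Put $F_-(\wh Y)=F_+(\wh Y^*)^*$. By Lemma \ref{T}, $F_+^{-1}F_-=Y_0TY_0^{-1}$ with $T\in1+\fn_0$. We define
\begin{equation}\label{Ftau}
\Theta=Y_0(\log T)Y_0^{-1},\qquad F_\tau=F_+e^{\tau\Theta}\quad(\tau\in\C).
\end{equation}
Each $F_\tau$ is a lift near the direction $0$, and $F_0=F_+$, $F_1=F_-$. Since $\Theta(\wh Y)^*=-\Theta(\wh Y^*)$, we have
\begin{equation}\label{real}
F_{1/2}(\wh Y)^*=F_{1/2}(\wh Y^*).
\end{equation}

Substitute $x^{-1/p}=y^2$ and write $H_\tau(y)=F_\tau(y^{-2p})$. This matrix is holomorphic on small sectors around both real half-axes. There it has an expansion $\wh H$ over $\C\jump y$, independent of $\tau$. Let $\mathscr H$ be the set of real and imaginary parts of the entries of $H_{1/2}$, for all formal solutions of all systems. Its elements are smooth germs at $0\in\R$, analytic away from $0$.

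\subsubsection{Relations}
Let $\mathscr E_m$ be the algebra of germs at $0\in\R\times\R^m$ of the form
\[
E(t,y)=g\big(t,y,h_1^{(k_1)}(y_{i_1}),\dots,h_s^{(k_s)}(y_{i_s})\big),
\]
with $h_j\in\mathscr H$ and $g$ real analytic at the relevant point. Put $\fm=t\R\jump t$. A \emph{relation} of a tuple $\wh y\in\fm\times\dots\times\fm$ of length $m$ is an element $E\in\mathscr E_m$ with $\wh E(t,\wh y)=0$. We set
\[
V(\wh y)=\Big\{v\in\R\pole t^m\ \Big|\ \sum_i\frac{\partial\wh E}{\partial y_i}(t,\wh y)\,v_i=0\text{ for all relations }E\Big\}.
\]
The tuple is \emph{rigid} if $V(\wh y)=0$.

\begin{theorem}[Realization]\label{realize}
Let $\wh y$ be rigid. There is a unique $\R^m$-valued germ $y(t)\sim\wh y$ at $t=0^+$ such that $E(t,y(t))=0$ for every relation $E$ of $\wh y$.
\end{theorem}

\subsection{The structure $\R_\Delta$}
We now prove the main theorem, assuming the results of \S\ref{technical}.

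\subsubsection{A summation map}
Three facts follow from the definition of $V$. The projection of a vector in $V(\wh y)$ to a subtuple lies in the space $V$ of that subtuple. Equal entries of $\wh y$ give equal components. Zero entries give zero components.

In particular, a concatenation of rigid tuples is rigid. Let $K_0$ be the set of entries of rigid tuples. We put $S(\wh y_i)=y_i(t)$, with $y$ as in Theorem \ref{realize}. This is independent of the tuple: concatenate two tuples and use uniqueness together with the relation equating the two entries. We extend $S$ to $\R+K_0$ by $S(a+\gamma)=a+S\gamma$. Note that $S(0)=0$ and $S(t)=t$.

\subsubsection{Regular germs}
\begin{definition}
A smooth germ $f$ at $0\in\R^n$ is \emph{admissible} if the following hold for every $n$-tuple $\gamma$ in $\fm$.
\begin{enumerate}
\item[(A)] There is a tuple $\wh y$ in $\fm$, called a \emph{witness}, with $\wh y_1=\wh f(\gamma)-f(0)$, such that every $(v,v')\in V(\gamma,\wh y)$ satisfies
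\[
v'_1=\sum_j\partial_j\wh f(\gamma)v_j,\qquad\text{and}\qquad v=0\Rightarrow v'=0.
\]
\item[(B)] If the entries of $\gamma$ lie in $K_0$, then $f(S\gamma)=S(\wh f(\gamma))$.
\end{enumerate}
It is \emph{regular} if all $\partial^\alpha f$, $\alpha\in\N^n$, are admissible. Regularity at other points is defined by translation.
\end{definition}

Condition (B) makes sense by (A). Indeed, such a $\gamma$ is a subtuple of a rigid tuple, which remains rigid when the witness is appended.

\begin{lemma}\label{closure}
\begin{enumerate}
\item Analytic germs and elements of $\mathscr H$ are regular.
\item Admissible germs are closed under composition, sums and products. So are regular germs.
\item Let $f(\xi,y)$ be regular with $f(0)=0$ and $\partial_yf(0)\ne0$. Then the implicit function $y=g(\xi)$ is regular.
\item If $g$ is smooth and $f=\xi_1g$ is regular, then $g$ is regular.
\end{enumerate}
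\end{lemma}
\begin{proof}
(1) Let $f$ be a derivative of such a germ. Take the witness consisting of $\wh y_1$ alone. The relation $y_1-f(\xi)+f(0)$ gives (A), and gives (B) by Theorem \ref{realize}.

(2) For $f\circ g$ with $g(0)=0$, concatenate a witness for $f$ at $\wh g(\gamma)$ with witnesses for the components of $g$ at $\gamma$. The chain rule gives (A), and (B) is clear. Sums and products follow by (1). The assertion for regular germs follows from the chain rule again.

(3) Put $\chi=\wh g(\gamma)$, and let $\wh y$ be a witness for $f$ at $(\gamma,\chi)$. Then $\wh y_1=0$, so every $(v,v_\chi,v')\in V(\gamma,\chi,\wh y)$ satisfies
\[
0=v_1'=\sum_j\partial_j\wh f(\gamma,\chi)v_j+\partial_y\wh f(\gamma,\chi)v_\chi .
\]
Hence $(\chi,\wh y)$ is a witness for $g$. In the situation of (B) we have $f(S\gamma,S\chi)=S(0)=0$, so $S\chi=g(S\gamma)$. Thus $g$ is admissible. Its derivatives are polynomials in the germs $(\partial^\alpha f)(\xi,g)$ and $1/\partial_yf(\xi,g)$, so they are admissible too.

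(4) We show that $g_\alpha=\partial^\alpha g$ is admissible by induction on $\alpha_1$. The germ $f_\alpha=\xi_1g_\alpha=\partial^\alpha f-\alpha_1g_{\alpha-(1,0,\dots,0)}$ is admissible by the induction hypothesis.

Suppose that $\gamma_1\ne0$. Let $\wh y$ be a witness for $f_\alpha$, and put $\chi=\wh g_\alpha(\gamma)-g_\alpha(0)$. The relation $\wh y_1=\gamma_1(\chi+g_\alpha(0))$ gives $v_1'=\gamma_1v_\chi+\wh g_\alpha(\gamma)v_1$. Comparing with (A) for $f_\alpha$ and dividing by $\gamma_1$, we see that $(\chi,\wh y)$ is a witness for $g_\alpha$. For (B), the same relation gives
\[
S\gamma_1\cdot S(\wh g_\alpha(\gamma))=f_\alpha(S\gamma)=S\gamma_1\cdot g_\alpha(S\gamma),
\]
and $S\gamma_1\sim\gamma_1$ has no small positive zeros.

Suppose that $\gamma_1=0$. Then $v_1=0$ in (A) and $S\gamma_1=0$ in (B). So both conditions depend only on the restriction to $\xi_1=0$. There $g_\alpha$ agrees with the admissible germ $\partial_1\partial^\alpha f/(\alpha_1+1)$.
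\end{proof}

\begin{lemma}\label{qa}
Let $f$ be regular at every point of a ball about $0$. If $\wh f=0$, then $f$ vanishes on the ball.
\end{lemma}
\begin{proof}
For $\xi$ in the ball, $\phi(s)=f(s\xi)$ is regular at each $s\in[0,1]$. If its Taylor series at $s_0$ is zero, then (B) with $\gamma=t$ shows that $\phi(s_0+t)=0$ for small $t>0$. This applies at $0$, and at the right end of any interval on which $\phi$ vanishes. Hence $\phi(1)=0$.
\end{proof}

\subsubsection{Proof of the main theorem}
We use the following criterion.

\begin{theorem}[{\cite[Theorems 5.2 and 5.4]{RSW}}]\label{RSW}
For each compact box $B\subset\R^n$ with non-empty interior, let $\mathscr C_B$ be an $\R$-algebra of smooth functions containing the coordinates. Assume that the family is closed under composition, partial derivatives and restriction, and that each function extends within the family to a box containing $B$ in its interior. Assume that the germs at the origin satisfy the following conditions:
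\begin{enumerate}
\item the Taylor map is injective;
\item they are closed under taking implicit functions;
\item if $\xi_i$ divides $\wh f$, then $f=\xi_ig$ for a germ $g$ of the family.
\end{enumerate}
Then the expansion of the real field by the functions in the algebras $\mathscr C_{[-1,1]^n}$ is model complete, o-minimal and polynomially bounded.\qed
\end{theorem}

Let $\mathscr C_B$ consist of the restrictions to $B$ of functions that are regular at every point of a neighborhood of $B$. Let $\R_\Delta$ be the resulting structure.

\begin{theorem}\label{main}
The structure $\R_\Delta$ is a model complete, polynomially bounded, o-minimal expansion of $\R_{\rm an}$. For every formal solution \eqref{formal} of every system \eqref{sys}, the lift $F_{1/2}$ is definable in $\R_\Delta$ on a half-line $(a,\infty)$. It is real if $\wh F$, $G$ and $Q$ are real.
\end{theorem}
\begin{proof}
Lemmas \ref{closure} and \ref{qa} give all hypotheses of Theorem \ref{RSW} except (3). If $\xi_i$ divides $\wh f$, then $f$ vanishes on $\xi_i=0$ near the origin by Lemma \ref{qa}. So $f/\xi_i$ is smooth. It is regular on that hyperplane by Lemma \ref{closure}(4), and elsewhere by (1) and (2) of the same lemma.

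The family contains the restricted analytic functions, and the elements of $\mathscr H$ on small intervals. Hence $F_{1/2}(x)=H_{1/2}(x^{-1/(2p)})$ is definable. The last assertion is \eqref{real}.
\end{proof}

\subsubsection{P-recursive sequences}
\begin{corollary}\label{seq}
Every complex P-recursive sequence can be written, for large $n$, as
\[
a_n=f_0(n)+\sum_{j=1}^sf_j(n)e^{\ii\omega_j(n)}.
\]
Here the germs $f_j$ are definable in $\R_{\Delta,\exp}$ and $f_1,\dots,f_s$ are non-zero. The $\omega_j$ are real linear combinations of $\log x$ and powers $x^q$ with $q\in\Q\cap(0,1]$, and $0,\omega_1,\dots,\omega_s$ are distinct modulo $2\pi\Z x$.

The sequence eventually agrees with a function definable in $\R_{\Delta,\exp}$ if and only if $s=0$.
\end{corollary}
\begin{proof}
Pass to a companion system. For large $n$, $a_n$ is a component of $F_{1/2}(n)n^Ge^{Q(n)}v$ with a constant vector $v$. The entries of $x^Ge^Q$ are linear combinations of functions $x^\beta(\log x)^le^{q_j}$. Each of these has definable modulus and phase $\im q_j+\im\beta\log x$. Collecting phases modulo $2\pi\Z x$ gives the formula.

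Suppose that $a_n=g(n)$ with $g$ definable, and that $s>0$. Subtract $g$, and divide by a germ of largest modulus among $f_0-g,f_1,\dots,f_s$. By o-minimality the quotients have limits, one of which is $1$. This contradicts Lemma \ref{osc}.
\end{proof}

\subsubsection{Examples}
\begin{example}[Ap\'ery numbers]
If $Q$ and the eigenvalues of $G$ are real, the whole solution $F_{1/2}x^Ge^Q$ is definable in $\R_{\Delta,\exp}$. This applies to
\[
(x+1)^3y(x+1)=(2x+1)(17x^2+17x+5)y(x)-x^3y(x-1),
\]
whose elementary factors are $(1+\sqrt2)^{\pm4x}x^{-3/2}$. So for large $n$ the Ap\'ery numbers are the values of a definable analytic solution of this equation.
\end{example}

\begin{example}[Incomplete Gamma function]
The function
\[
f(x)=\Gamma(1-x,1)=\int_0^\infty\exp(\xi-e^\xi)\,e^{-x\xi}\,d\xi
\]
satisfies $xf(x+1)+f(x)=e^{-1}$. It has level $1^+$, and its Borel transform grows doubly exponentially on $\im\xi=\pi$. We show that $f$ is definable in $\R_\Delta$ near $+\infty$.

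The system for $(f,1)^{\mathsf T}$ has a formal solution with $q_1=-x\log x+(1+\pi\ii)x$, $q_2=0$ and second column $(\wh f,1)^{\mathsf T}$. A periodic function tending to $1$ is constant, so the second column of $F_+$ has the form $(f_+,1)^{\mathsf T}$. Then $f-f_+=\phi(x)e^{\pi\ii x}/\Gamma(x)$ with $\phi=\sum\phi_nu^n$ entire, and this difference is bounded on $\Omega_{1^+}$. As in Lemma \ref{T}, $\phi_ne^{\fe}$ is polynomially bounded there, where $\fe=q_1+2\pi\ii nx$. On the two boundary curves, $\re\fe/|x|$ tends to $(2n+1)\pi-\eta$ and to $\delta-(2n+1)\pi$. One of these is positive, so $\phi=0$.

The same argument applies to $F_-$. Hence the second column of $\Theta$ is zero, and $f$ is an entry of $F_{1/2}$.
\end{example}

\section{Proofs of the technical theorems}\label{S4}
\subsection{Existence of the lateral sum}
We prove Theorem \ref{lateral}.

\subsubsection{Factorization}
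Let $\kappa\in\Lambda_p$ be $k$ or $k^+$, and let $\theta\in I_\kappa\setminus\{0\}$. For a monomial of level $\kappa$ that decays at $\theta$, let $\alpha$ be the coefficient of $x^k$ in its exponent. We call the monomial \emph{lower} if $\im\alpha\le0$, and \emph{upper} otherwise. Each class is closed under non-zero products.

\begin{lemma}\label{side}
For a lower monomial, $e^{\fe}$ is flat on $\Omega_\kappa\cap\{\arg x<\theta+\epsilon\}$ for some $\epsilon>0$. For an upper monomial, it is flat on $\Omega_\kappa\cap\{\arg x>\theta-\epsilon\}$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $\kappa=k$. Write $\alpha=-|\alpha|e^{-\ii\vartheta}$ with $|\vartheta-k\theta|<\pi/2$, so that $|\vartheta|<\pi$. Then
\[
\re\fe=-|\alpha||x|^k\cos(\varphi-\vartheta)+O(|x|^{k-1/p}).
\]
For a lower monomial $\vartheta\le0$, and the cosine is at least $c/L$ on the region. For an upper monomial $\vartheta>0$, and the cosine is at least $c$ once $\delta<\vartheta$.

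Let $\kappa=1^+$. Then $\fe=-\lambda x\log x+\alpha x+o(x)$ with $\lambda>0$, and
\[
\re\fe/|x|=-\lambda(L\cos\varphi-\varphi\sin\varphi)+\re\alpha\cos\varphi-\im\alpha\sin\varphi+o(1).
\]
This tends to $-\infty$ along sequences with $L\cos\varphi\to\infty$. Along sequences in $\Omega_{1^+}(\eta,\delta)$ with $L\cos\varphi$ bounded, $\varphi$ accumulates only at $\pm\pi/2$. The upper limit is at most $\im\alpha-\lambda\eta$ at $-\pi/2$, and at most $\lambda\delta-\im\alpha$ at $\pi/2$. The first bound is negative for a lower monomial. The second is negative for an upper monomial if $\delta$ is small.
\end{proof}

The next lemma is a variant of the factorizations in \cite[Chapter 11]{vdPS} and \cite[\S4]{Sh}.

\begin{lemma}\label{factor}
For $B\in\fn_\theta^\kappa$ there are $U,W\in1+\fn_\theta^\kappa$ with $1+B=UW$, such that $U-1$ has only lower monomials and $W-1$ has only upper monomials. If $\theta>0$, then $U$ is a unipotent matrix over $\C[u,u^{-1}]$. If $\theta<0$, the same holds for $W$.
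\end{lemma}
\begin{proof}
If $\kappa\ne1$, then $\fn_\theta^\kappa$ is nilpotent. Indeed, a non-zero product of $r$ monomials contains a diagonal subproduct, and the exponent $2\pi\ii nx$ cannot have level $\kappa$. If $\kappa<1$, this algebra is also finite-dimensional.

Let $\theta>0$, and let $\Pi$ be the projection onto the lower monomials. Put $a_0=1$ and $a_j=-\Pi(a_{j-1}B)$. Each $a_j$ is a finite sum. For $\kappa\ge1$ this holds because the powers of $u$ are bounded below in $B$ and bounded above in lower monomials.

We claim that $a_j=0$ for large $j$. For $\kappa\ne1$ this follows from nilpotency. For $\kappa=1$ there are only finitely many lower monomials, while $\re(\alpha e^{\ii\theta})\le-cj$ for a product of $j$ monomials decaying at $\theta$. The same reasoning shows that $a=\sum_{j\ge1}a_j$ is nilpotent. By construction $\Pi((1+a)(1+B)-1)=0$. So we can take $U=(1+a)^{-1}$ and $W=(1+a)(1+B)$.

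For $\theta<0$, put $a_j=-(1-\Pi)(Ba_{j-1})$. The same argument gives $W=(1+a)^{-1}$ and $U=(1+B)(1+a)$.
\end{proof}

The factor $U$ can be an infinite series only if $\kappa\ge1$ and $\theta<0$. In that case $\im x\le-c|x|$ on the first region of Lemma \ref{side}, and each entry of $U-1$ is dominated by one monomial. Hence $Y_0UY_0^{-1}-1$ is always flat on that region. Likewise $Y_0W^{\pm1}Y_0^{-1}-1$ is flat on the second region.

\subsubsection{Induction on the level}
By Theorem \ref{local} and compactness, there is a $2\pi p$-periodic cochain of tempered lifts on $\Omega_0$, with no cut in $\pi\Z$. By Lemma \ref{T}, its transition matrix at each cut $\theta$ lies in $1+\fn_\theta$.

For $\kappa\in\Lambda_p$, in increasing order, we construct a cochain of lifts on $\Omega_\kappa$ with transition matrices in $1+\fn_\theta^{>\kappa}$. Restrict the previous cochain to $\Omega_\kappa$, keeping the cuts in $I_\kappa$. Its transition matrices lie in $1+\fn_\theta^{\ge\kappa}$. We treat these finitely many cuts in increasing order.

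At a cut $\theta$, let $F$ and $F'$ be the members before and after it, and let $T=(FY_0)^{-1}F'Y_0$. Let $B$ be the part of $T-1$ of level $\kappa$, and write $1+B=UW$ by Lemma \ref{factor}. Multiply all members before $\theta$ on the right by $Y_0UY_0^{-1}$, and multiply $F'$ on the right by $Y_0W^{-1}Y_0^{-1}$. The new members are lifts, because $U$ and $W$ are periodic and the multipliers differ from $1$ by flat matrices. The transition matrices change as follows.
\begin{itemize}
\item At $\theta$ we obtain $U^{-1}TW^{-1}\in1+\fn_\theta^{>\kappa}$.
\item At an earlier cut $\theta_1$ the matrix is conjugated by $U\in1+\fn_{\theta_1}$. It stays in $1+\fn_{\theta_1}^{>\kappa}$, since $\fn_{\theta_1}^{>\kappa}$ is an ideal.
\item At the next cut $\theta_2$ it is multiplied by $W\in1+\fn_{\theta_2}^\kappa$. It stays in $1+\fn_{\theta_2}^{\ge\kappa}$.
\end{itemize}
After the last cut we have the required cochain. Its jumps are $\kappa'$-small by \S\ref{trans}. For $\kappa=1^+$ they vanish, and the members glue to a lift $F_+$.

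At level $\kappa$, the central member is changed only by factors $U$ with $\theta>0$ and $W^{-1}$ with $\theta<0$. These are unipotent Laurent polynomial matrices in $1+\fn_0^\kappa$. So the central member stays tempered and changes by a $\kappa$-small matrix near the direction $0$. This proves Theorem \ref{lateral}.\qed

\subsection{Realization of rigid tuples}
We prove Theorem \ref{realize}.

\subsubsection{A fixed point problem}\label{fixed}
If $\wh y_i=0$, we must take $y_i=0$. Setting $y_i=0$ in the relations shows that the remaining tuple is rigid. So we may assume that all entries are non-zero.

Choose relations $E=(E_1,\dots,E_m)$ whose Jacobian matrix $\wh J=\partial_y\wh E(t,\wh y)$ has non-zero determinant, of order $e_0$. Let $E_0$ be any further relation. Let $\mathscr D$ be a finite set of formal solutions, stable under $*$, containing those that occur in $E_0,\dots,E_m$. Fix an integer $N>e_0$ with $N>(2p+1)\ord\wh y_i$ for all $i$ and all $\wh Y\in\mathscr D$.

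Write $\wh y=P+t^N\wh z$ with $P$ polynomial and $\wh z(0)=0$, and substitute $y=P(t)+t^Nz$. For each pair $(i,\wh Y)$, the point at which a lift is evaluated is
\begin{equation}\label{X}
X=y_i^{-2p}=ct^{-d}(1+O(t)),\qquad c>0,\quad d=2p\ord\wh y_i,
\end{equation}
uniformly for bounded $z\in\C^m$.

Let $w_\tau(t,z)$ be the vector of all entries of $H_\tau^{(k)}(y_i)$, for all pairs $(i,\wh Y)$ and all $k$ up to some bound. It has an expansion $\wh w(t,z)$ over $\C[z]\jump t$, independent of $\tau$. An \emph{expression} is a formula $R=t^{-K}g(t,z,w)$, for any bound on $k$, with $g$ holomorphic at $(0,0,\wh w(0,0))$. Expressions are closed under $\partial/\partial z_i$, computed by the chain rule. By \eqref{real}, each $E_j(t,P+t^Nz)$ is an expression evaluated at $w=w_{1/2}$. We denote this expression by $E_j$ again.

Let $M(t)$ be a real polynomial matrix congruent to $\wh J$ modulo $t^N$, and put
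\[
\Phi=z-t^{-N}M(t)^{-1}E.
\]
Formally $E=t^N\wh J(z-\wh z)+O(t^{2N})$, so $\Phi=\wh z+O(t^{N-e_0})$. Hence $\Phi(t,z,w_\tau(t,z))=O(t)$ uniformly on any polydisc $|z|\le2\rho$. By Cauchy's estimates it is a $\frac12$-contraction of $|z|\le\rho$ for small $t>0$. Its fixed point $z_\tau(t)$ is analytic. Applying the contraction estimate to truncations of $\wh z$ gives $z_\tau\sim\wh z$.

For $\tau=1/2$ the contraction preserves real vectors. So $y=P+t^Nz_{1/2}$ is real. It is the only solution of $E=0$ with expansion $\wh y$, and therefore does not depend on $E_0$, $\mathscr D$ or $N$. It remains to prove that it satisfies $E_0$.

For an expression $R$, write
\[
R[\tau](t)=R\big(t,z_\tau(t),w_\tau(t,z_\tau(t))\big).
\]
This germ has an expansion in $\C\pole t$ independent of $\tau$. We call $R$ \emph{null} if that expansion is zero, and put
\[
Z=\{\tau\in\C\mid R[\tau]=0\text{ for every null expression }R\}.
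\]
From now on we also allow powers of $\det(1-\partial_z\Phi)$ in the denominators of expressions. This determinant has expansion $1+O(t)$. Clearing denominators, we see that it suffices to test $R=g(t,z,w)$ in the definition of $Z$. Since $E_0$ is null, the theorem follows once we prove $Z=\C$.

\subsubsection{The lateral sums}
\begin{lemma}\label{01}
We have $0,1\in Z$.
\end{lemma}
\begin{proof}
Let $R=g(t,z,w)$ be null, and put $x=1/t$. Let $\Lambda$ be the union of the sets $d\Lambda_p$ over all pairs $(i,\wh Y)$. We check the hypotheses of Proposition \ref{watson} for $f=R[0]$.

Fix $\mu\in\Lambda\cup\{0\}$, with successor $\mu'$. For each pair, let $\kappa$ be the largest element of $\Lambda_p\cup\{0\}$ with $d\kappa\le\mu$. Then $d\kappa'\ge\mu'$. By Lemma \ref{map} and \eqref{X}, the cochain of Theorem \ref{lateral} on $\Omega_\kappa$ pulls back under $X$ to $\Omega_\mu$, together with its derivatives. Its cuts $\theta$ become $\theta/d$.

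Take all these cuts in $I_\mu$. On each resulting arc we obtain a holomorphic vector $w(t,z)\sim\wh w(t,z)$. The jumps of these vectors are $\mu'$-small, uniformly in $z$. On the positive axis, the central one differs from $w_0$ by a $\mu'$-small vector.

On each arc the argument of \S\ref{fixed} gives a holomorphic fixed point with expansion $\wh z$. A $\mu'$-small change of $w$ causes a $\mu'$-small change of $\Phi$, and hence of its fixed point. Substituting into $g$ gives a cochain on $\Omega_\mu$ with flat members and $\mu'$-small jumps. Its central member differs from $f$ by a $\mu'$-small function. For $\mu=0$ it is $2\pi$-periodic, because $p$ divides $d$. Thus $f=0$.

The same argument on the reflected domains applies to $F_1=F_-$.
\end{proof}

\subsubsection{Expansion along the Stokes matrix}
Let $\mathscr B$ be the space of linear combinations of $t^{-j}$ and $t^{-j}\log t$, $j\ge1$, in which the logarithmic terms have real coefficients. The real parts of its elements are totally ordered as germs at $0^+$. If $\re\fb<\re\fb'$, then $e^{\fb-\fb'}$ is flat.

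\begin{lemma}\label{expand}
Let $R=g(t,z,w)$. There are $\fb_\nu\in\mathscr B$ with $\re\fb_\nu<0$, numbers $\beta_\nu\in\C$ and polynomials $\pi_\nu$, for $1\le\nu\le s$, and expressions $R_{a,l}$, for $a\in\N^s$ and $l\in\N$, with the following property. For all $\sigma,\tau\in\C$,
\begin{equation}\label{series}
R[\sigma+\tau]=\sum_{a,l}R_{a,l}[\sigma]\,(t\log t)^l\prod_\nu\big(\pi_\nu(\tau)e^{\fb_\nu}t^{\beta_\nu}\big)^{a_\nu}
\end{equation}
for small $t>0$. For fixed $\sigma$, the germs $R_{a,l}[\sigma]$ extend analytically to a common interval $(0,t_0)$, on which
\begin{equation}\label{cauchy}
|R_{a,l}[\sigma]|\le C^{l+1}t^{-K|a|},\qquad K=N+e_0+1.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Ftau}, $F_{\sigma+\tau}=F_\sigma e^{\tau\Theta}$. The entries of $e^{\tau\Theta(X)}-1$ are finite sums of functions $e^{\fe(X)}X^\beta(\log X)^j$, with coefficients polynomial in $\tau$ and exponents $\fe$ decaying at $0$. The same is true of their derivatives in $y_i$.

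By the choice of $N$, the variable $z$ enters $X^q$, $q\le1$, only in terms of positive order in $t$. Also $\log X+d\log t$ is holomorphic in $(t,z)$, and $z$ enters it only in order greater than $d$. With $\ell=t\log t$, it follows that
\[
\fe(X)=\fb(t)+\beta'\log t+\psi(t,\ell,z),
\]
where $\fb\in\mathscr B$, $\re\fb<0$, $\beta'$ is constant and $\psi$ is holomorphic at the origin. Moreover $t\log X$ is holomorphic in $(t,\ell,z)$. The Leibniz rule therefore gives
\begin{equation}\label{pert}
w_{\sigma+\tau}=\Big(1+\sum_{\nu=1}^s\varepsilon_\nu\Psi_\nu(t,\ell,z)\Big)w_\sigma,\qquad \varepsilon_\nu=\pi_\nu(\tau)e^{\fb_\nu}t^{\beta_\nu}.
\end{equation}
The matrices $\Psi_\nu$ are holomorphic at the origin and independent of $\sigma$ and $\tau$.

Now regard $\varepsilon$ and $\ell$ as independent variables with $|\varepsilon_\nu|\le t^K$ and $|\ell|\le\rho$, for a small $\rho$. Insert the right side of \eqref{pert} into $\Phi$. The result is still $O(t)$. Its fixed point is thus holomorphic in $(\varepsilon,\ell)$ and analytic in $t$. So is the value of $g$ at this point, and that value is bounded. Its Taylor coefficients in $(\varepsilon,\ell)$ satisfy \eqref{cauchy}.

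By implicit differentiation at $\varepsilon=0$, $\ell=0$, these coefficients are the values at $\sigma$ of expressions $R_{a,l}$ independent of $\sigma$. The only denominators are powers of $t$ and of $\det(1-\partial_z\Phi)$. Restoring the values of $\varepsilon$ and $\ell$ gives \eqref{series}, by uniqueness of the fixed point.
\end{proof}

We regroup the absolutely convergent series \eqref{series}. Write $\fb(a)=\sum a_\nu\fb_\nu$ and $\beta(a)=\sum a_\nu\beta_\nu$. Recall Dickson's lemma: every subset of $\N^s$ has finitely many minimal elements. Since $\re\fb(a)$ strictly decreases when $a$ increases, it takes each value only finitely often. It also attains a maximum on every non-empty subset of $\N^s$.

For $\fb\in\mathscr B$, and for $\beta$ in a fixed set of representatives of $\C/\Z$, put
\[
R_{\fb,\beta,l}(\tau)=\sum_{\fb(a)=\fb,\ \beta(a)-\beta\in\Z}t^{\beta(a)-\beta}R_{a,l}\prod_\nu\pi_\nu(\tau)^{a_\nu}.
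\]
This is a polynomial in $\tau$ whose coefficients are expressions, and
\begin{equation}\label{grouped}
R[\sigma+\tau]=\sum_{\fb,\beta,l}e^{\fb}t^\beta(t\log t)^l\,R_{\fb,\beta,l}(\tau)[\sigma].
\end{equation}
By analyticity, a coefficient that vanishes as a germ vanishes on all of $(0,t_0)$.

\begin{lemma}\label{coeff}
If $R[\tau]=0$, then every expression $R_{\fb,\beta,l}(\tau)$ is null.
\end{lemma}
\begin{proof}
Take $\sigma=0$ in \eqref{grouped}. By Lemma \ref{01}, null coefficients contribute nothing. Suppose that some coefficient is not null, and choose one whose index $\fb_0$ has the largest real part.

The multi-indices with $\re\fb(a)<\re\fb_0$ have finitely many minimal elements. By \eqref{cauchy} and summation of geometric series, their total contribution is $e^{\re\fb_0}$ times a flat function. Hence
\[
\sum_{\re\fb=\re\fb_0}\ \sum_{\beta,l}e^{\ii\im\fb}t^\beta(t\log t)^l\,R_{\fb,\beta,l}(\tau)[0]
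\]
is flat. Only finitely many pairs $(\fb,\beta)$ occur here. By \eqref{cauchy}, the terms with $l\ge l_0$ contribute $O(t^{-K'}|t\log t|^{l_0})$, with $K'$ independent of $l_0$.

Each coefficient that is not null is asymptotic to a non-zero multiple of an integer power of $t$. So there is a dominant size $t^\gamma|\log t|^l$, attained by finitely many terms. Dividing by it gives $\sum c_je^{\ii\omega_j}\to0$, with $c_j\ne0$ and phases of the form $\im\fb+\im\beta\log t$. These phases are distinct. Indeed, two dominant terms with the same phase have the same $\fb$, the same $l$ and the same $\beta$ modulo $\Z$. This contradicts Lemma \ref{osc}.
\end{proof}

\subsubsection{End of the proof}
Let $\sigma,\tau\in Z$, and let $R=g(t,z,w)$ be null. Then $R[\tau]=0$, so all $R_{\fb,\beta,l}(\tau)$ are null by Lemma \ref{coeff}. Their values at $\sigma$ vanish, and \eqref{grouped} gives $R[\sigma+\tau]=0$. Thus $Z$ is closed under addition. By Lemma \ref{01} it contains $\N$.

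Again let $R=g(t,z,w)$ be null. The expansion of $R_{\fb,\beta,l}(\tau)$ is a polynomial in $\tau$ over $\C\pole t$. By Lemma \ref{coeff} it vanishes for all $\tau\in\N$, hence for all $\tau\in\C$. Formula \eqref{grouped} with $\sigma=0$, together with Lemma \ref{01}, now gives $R[\tau]=0$ for every $\tau$. Therefore $Z=\C$. In particular $1/2\in Z$, which proves Theorem \ref{realize}.\qed

\begin{thebibliography}{99}
\bibitem{BF} B.~L.~J. Braaksma and B.~F. Faber, \emph{Multisummability for some classes of difference equations}, Ann. Inst. Fourier \textbf{46} (1996), 183--217.
\bibitem{BFI} B.~L.~J. Braaksma, B.~F. Faber and G.~K. Immink, \emph{Summation of formal solutions of a class of linear difference equations}, Pacific J. Math. \textbf{195} (2000), 35--65.
\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{Logarithmic-exponential power series}, J. London Math. Soc. (2) \textbf{56} (1997), 417--434.
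\bibitem{DS} L. van den Dries and P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. (3) \textbf{81} (2000), 513--565.
\bibitem{E} J. \'Ecalle, \emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}, Hermann, Paris, 1992.
\bibitem{I91} G.~K. Immink, \emph{Reduction to canonical forms and the Stokes phenomenon in the theory of linear difference equations}, SIAM J. Math. Anal. \textbf{22} (1991), 238--259.
\bibitem{I11} G.~K. Immink, \emph{Accelero-summation of the formal solutions of nonlinear difference equations}, Ann. Inst. Fourier \textbf{61} (2011), 1--51.
\bibitem{MR} B. Malgrange and J.-P. Ramis, \emph{Fonctions multisommables}, Ann. Inst. Fourier \textbf{42} (1992), 353--368.
\bibitem{PS} A. Padgett and P. Speissegger, \emph{Definability of complex functions in o-minimal structures}, arXiv:2506.15119.
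\bibitem{vdPS} M. van der Put and M.~F. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. \textbf{1666}, Springer, 1997.
\bibitem{RSS} J.-P. Rolin, F. Sanz and R. Sch\"afke, \emph{Quasi-analytic solutions of analytic ordinary differential equations and o-minimal structures}, Proc. London Math. Soc. (3) \textbf{95} (2007), 413--442.
\bibitem{RSeS} J.-P. Rolin, T. Servi and P. Speissegger, \emph{Multisummability for generalized power series}, arXiv:2203.15047.
\bibitem{RSW} J.-P. Rolin, P. Speissegger and A.~J. Wilkie, \emph{Quasianalytic Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16} (2003), 751--777.
\bibitem{Sh} Y. Shamoto, \emph{Stokes structure of wild difference modules}, arXiv:2604.04449.
\end{thebibliography}
\end{document}
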